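\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem*{MainA}{Theorem A}
\newtheorem*{MainB}{Theorem B}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[subsubsection]{Fact}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\res}{\operatorname{res}}

\title[Linear equations in two variables]{Undecidability of linear differential and difference equations in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kartas (2022) obtained undecidability results for Laurent series fields from the fact that a polynomial can be evaluated by taking the residue of its product with a geometric series. We use this mechanism to make a linear equation in \textit{two} independent variables simulate a computation. We prove that no algorithm decides whether a single linear partial differential, difference or $q$-difference equation in two variables, with polynomial coefficients, has a non-zero polynomial solution. The same holds for rational solutions. The $q$-difference case answers a question of Abramov--Petkov\v{s}ek. By duality, solvability of a single linear partial differential equation in $\C[\![x,y]\!]$ is undecidable as well. In each statement the number of variables is optimal.
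\end{abstract}

\maketitle

\section*{Introduction}
Let $\delta_x,\delta_y$ be one of the following three pairs of operators on $\C(x,y)$. We display $\delta_x$, and $\delta_y$ is defined symmetrically:
$$(\partial)\ \ \frac{\partial w}{\partial x}\qquad (\Delta)\ \ w(x+1,y)-w(x,y)\qquad (q)\ \ \frac{w(qx,y)-w(x,y)}{(q-1)x}$$
Here $q\in\C^\times$ is fixed and is not a root of unity. It may be transcendental. We consider a single linear equation
\begin{equation}\label{main}
\sum_{i,j} a_{ij}(x,y)\,\delta_x^i\delta_y^j\,w=c(x,y)
\end{equation}
where $a_{ij}$ and $c$ are polynomials with \textit{integral} coefficients. This means coefficients in $\Z$, or in $\Z[q]$ in case $(q)$. We ask whether solvability of \eqref{main} can be decided. The question and our approach come from two separate lines of work:
\begin{enumerate}
\item In \textit{one} variable, polynomial and rational solutions can be computed. This goes back to Liouville for differential equations and is due to Abramov \cite{Ab89,Ab95} for difference and $q$-difference equations. Denef--Lipshitz \cite{DL} gave a decision procedure for power series solutions of ordinary differential equations, even non-linear ones.

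In \textit{many} variables there is no algorithm. This was shown for power series solutions of linear differential equations in \S 4 \cite{DL} (see also Adler \cite{Adler}). For differential and difference equations, it was shown by Abramov--Petkov\v{s}ek \cite{AP} for polynomial solutions and by Paramonov \cite{Par} for rational solutions.

\item Kartas \cite{Kar} studied $k(\!(t)\!)$ with the linear form $\res$ which returns the constant term. His undecidability proof rests on the identity
$$\res\Big(\frac{p(t^{-1})}{1-t\beta}\Big)=p(\beta)\qquad (p\in k[X],\ \beta\in k)$$
which lets one formula evaluate polynomials of every degree. He was motivated by an observation of Becker--Denef--Lipshitz \cite{BDL}: over $\F_p(\!(t)\!)$, the vanishing of $\res$ amounts to the solvability of an additive equation.
\end{enumerate}

The negative results in (1) are reductions from Hilbert's tenth problem. They use that $D(x_1\partial_1,\dots,x_k\partial_k)$ multiplies $x_1^{n_1}\cdots x_k^{n_k}$ by $D(n_1,\dots,n_k)$, so each Diophantine unknown costs one independent variable. The classical count is nine unknowns \cite{Jones}, and Sun and Xie have recently obtained five integer unknowns (as reported in \cite{Sun}). To reach two variables in this way, one would need integer points on plane curves to be undecidable, which is not known. As far as we know, the two-variable problems have remained open; partial denominator bounds for difference equations are in \cite{KS}. For $q$-difference equations the reduction is not available at all, and \cite{AP} leaves the decidability of the existence of polynomial solutions open, with no restriction on the number of variables.

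We replace Hilbert's tenth problem by the mechanism in (2) and prove:

\begin{Main}\label{A}
In each of the cases $(\partial)$, $(\Delta)$ and $(q)$:
\begin{enumerate}[label=(\roman*)]
\item There is a fixed operator $L$ of the form in \eqref{main} such that no algorithm decides, given $c$, whether $Lw=c$ has a solution in $\C[x,y]$.
\item No algorithm decides whether \eqref{main} with $c=0$ has a non-zero solution in $\C[x,y]$, even for equations of a suitable bounded order.
\end{enumerate}
Both statements also hold with $\C(x,y)$ in place of $\C[x,y]$.
\end{Main}

By contrast, polynomial and rational solutions of \textit{holonomic} differential systems can be computed in any number of variables \cite{OTT}.

The proof uses a finite sum $R(x,y)$ of geometric series, chosen so that $f(y)\mapsto\res(fR)$ performs one step of a Collatz-type iteration on the exponents of $f$ and subtracts the result from $f(x)$. Such iterations are universal by a theorem of Conway \cite{Con72,Con87}. Berg--Meinardus \cite{BM} had already translated the Collatz iteration into functional equations for generating series. The main point here is that a condition on $\res(fR)$, for a function $f$ of $y$ alone, can be expressed by \textit{one} equation \eqref{main} in \textit{one} unknown.

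Dualizing, we get:

\begin{Main}\label{B}
In case $(\partial)$, no algorithm decides whether \eqref{main} has a solution in $\C[\![x,y]\!]$.
\end{Main}

Together with \cite{DL}, this shows that the existence of power series solutions of algebraic differential equations is decidable exactly when there is one independent variable. As a further application, the isomorphism problem for finitely presented modules over the second Weyl algebra is undecidable (Corollary \ref{modules}).

\section{Rational functions with a residue map}
Put $F=\C(x)$ and $K=F(y)$. Degrees and poles always refer to the variable $y$. The degree of a fraction is that of its numerator minus that of its denominator.

\subsection{The residue at movable poles}
A \textit{prime} is a monic irreducible polynomial in $F[y]$. It is \textit{fixed} if it equals $y-a$ with $a\in\C$, and \textit{movable} otherwise. Let $\Oo\subseteq K$ be the ring of functions without movable poles. Equivalently, $\Oo$ is the localization of $F[y]$ at $\C[y]\setminus\{0\}$.

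By partial fractions, each $h\in K$ is uniquely the sum of an element of $\Oo$ and a fraction $k/p$, where $k,p\in F[y]$, $\deg k<\deg p$ and $p$ has no fixed prime factor. In particular, such a fraction lies in $\Oo$ only if $k=0$.

\begin{definition}
With this notation, $\res(h)\in F$ is the coefficient of $y^{-1}$ in the expansion of $k/p$ at $y=\infty$.
\end{definition}

Thus $\res:K\to F$ is $F$-linear and vanishes on $\Oo$. If $p$ is monic of degree $d$, has no fixed factor, and $\deg k<d$, then
\begin{equation}\label{top}
\res(k/p)=\text{the coefficient of $y^{d-1}$ in $k$.}
\end{equation}
For $m=e=1$ and polynomial $f$, the next lemma is the identity of \S 2.1 \cite{Kar}, with $t=1/y$.

\begin{lemma}\label{subst}
Let $m,e\geq1$ and $0\leq j<m$. Let $f\in\C(y)$ have the expansion $\sum_n b_ny^n$ at $y=0$. Then, as Laurent series in $x$,
$$\res\Big(\frac{y^{m-1-j}f(y)}{y^m-x^e}\Big)=\sum_{i\in\Z}b_{j+mi}\,x^{ei}$$
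\end{lemma}
\begin{proof}
Write $f=\sum_{l=0}^{m-1}y^lf_l(y^m)$ with rational functions $f_l$ over $\C$. Since $f_l(y^m)-f_l(x^e)\in(y^m-x^e)\Oo$, the left side equals
$$\sum_{l=0}^{m-1}f_l(x^e)\,\res\Big(\frac{y^{m-1-j+l}}{y^m-x^e}\Big)$$
The exponent $m-1-j+l$ lies between $0$ and $2m-2$. Reduce the numerator modulo $y^m-x^e$ and apply \eqref{top}. The residue is $1$ for $l=j$ and $0$ otherwise. So the sum is $f_j(x^e)$, which has the stated expansion.
\end{proof}

\subsection{Conway's iterations}
A finite list $r_1,\dots,r_s$ of positive rationals defines a partial map on the positive integers. It sends $n$ to the first integer among $r_1n,\dots,r_sn$, if there is one.

\begin{fact}[Conway \cite{Con72,Con87}]\label{conway}
There is a list for which the set of $n\geq1$ whose orbit terminates is not recursive.
\end{fact}

This is Conway's simulation of register machines, applied to a machine whose halting problem is unsolvable. We need it in the following form.

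\begin{lemma}\label{g}
There are an integer $m\geq2$, a non-empty set $J\subseteq\{1,\dots,m-1\}$ and rationals $a_j>1$ with $a_jj,\,a_jm\in\Z$ for $j\in J$, with the following property. Let $g$ be the partial map on $\Z$ given by
$$g(n)=a_jn\quad\text{if } n\equiv j \pmod m \text{ and } j\in J$$
Then $H=\{n\geq1:\text{the $g$-orbit of $n$ is finite}\}$ is not recursive.
\end{lemma}
\begin{proof}
Take a list as in Fact \ref{conway}, and distinct primes $\ell,\ell'$ which divide none of its numerators and denominators. Multiplying $n$ by $\ell$ or $\ell'$ does not affect which $r_in$ are integers. We may therefore multiply all $r_i$ by a power of $\ell$, without affecting termination, and assume that $r_i>1$. Orbits then increase strictly, so they terminate exactly when they are finite.

Let $m$ be $\ell'$ times the product of the denominators. The first applicable fraction depends only on $n$ modulo $m$. Let $J$ consist of the residues prime to $\ell'$ for which some fraction applies, and let $a_j$ be the first such fraction. An integer $n\geq1$ has a terminating orbit under the list if and only if its prime-to-$\ell'$ part lies in $H$. Hence $H$ is not recursive, and in particular $J\neq\emptyset$.
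\end{proof}

We fix these data for the rest of the paper. Note that $|g(n)|>|n|$ whenever $g(n)$ is defined.

\begin{definition}
Let $T:\C(\!(y)\!)\to\C(\!(x)\!)$ be the linear map
$$T\Big(\sum_n b_ny^n\Big)=\sum_n b_nx^n-\sum_{n\in\operatorname{dom}g}b_nx^{g(n)}$$
For $n\geq1$, let $\Omega_n=y^n+y^{g(n)}+y^{g(g(n))}+\cdots$, where the sum runs over the orbit of $n$.
\end{definition}

\begin{lemma}\label{T}
The map $T$ is injective and $T\Omega_n=x^n$. If $n\in H$, then $\Omega_n\in\Z[y]$. If $n\notin H$, then $\Omega_n\notin\C(y)$.
\end{lemma}
\begin{proof}
Given $f=\sum b_ny^n\neq0$, choose $n$ with $b_n\neq0$ and $|n|$ minimal. If $g(n')=n$, then $|n'|<|n|$ and so $b_{n'}=0$. Hence $x^n$ has coefficient $b_n$ in $Tf$, and $Tf\neq 0$. The identity $T\Omega_n=x^n$ follows by telescoping.

The case $n\in H$ is clear. If $n\notin H$, the gaps between consecutive exponents of $\Omega_n$ tend to infinity, because $\min_ja_j>1$. The coefficients of a rational power series eventually satisfy a linear recurrence. A rational series with arbitrarily long gaps is therefore a polynomial, which $\Omega_n$ is not.
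\end{proof}

\subsection{A rational kernel for $T$}
Set
$$R=\frac1{y-x}-\sum_{j\in J}\frac{x^{a_jj}\,y^{m-1-j}}{y^m-x^{a_jm}},\qquad B=(y-x)\prod_{j\in J}(y^m-x^{a_jm}),\qquad A=RB$$
and let $d=\deg B$. Then $A,B\in\Z[x,y]$ and $\deg A\leq d-1$. The polynomial $B$ is monic in $y$ and has no fixed factor. We do not need $A$ and $B$ to be coprime.

\begin{prop}\label{kernel}
For every $f\in\C(y)$, we have $\res(fR)=Tf$.
\end{prop}
\begin{proof}
Apply Lemma \ref{subst} to each term of $R$. The first gives $\sum_nb_nx^n$. The term indexed by $j$ gives $\sum_ib_{j+mi}\,x^{a_j(j+mi)}$.
\end{proof}

\begin{cor}\label{numerator}
The polynomial $A$ has degree $d-1$ and no fixed factor.
\end{cor}
\begin{proof}
If $\deg A<d-1$, put $f=1$. If $y-a$ divides $A$ for some $a\in\C$, put $f=1/(y-a)$. In both cases $fA$ is a polynomial of degree less than $d-1$, so $Tf=\res(fA/B)=0$ by \eqref{top}. This contradicts Lemma \ref{T}.
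\end{proof}

\section{Undecidability of polynomial and rational solutions}
We treat the three cases together. Let $\sigma_x$ be the identity in case $(\partial)$, the automorphism $x\mapsto x+1$ in case $(\Delta)$, and the automorphism $x\mapsto qx$ in case $(q)$. Define $\sigma_y$ likewise. We use the following elementary properties.
\begin{itemize}
\item The operator $\delta_x$ is $\C(y)$-linear with kernel $\C(y)$. The operator $\delta_y$ is $F$-linear with kernel $F$.
\item Both preserve $\Oo$, $F[y]$ and the polynomials in $x,y$ with integral coefficients.
\item We have $\deg\delta_yw<\deg w$ for $w\neq0$. Hence the kernel of $\delta_y^N$, which has dimension at most $N$ over $F$, consists of the polynomials in $F[y]$ of degree less than $N$.
\item For either variable, $\delta(uv)=\sigma(u)\delta(v)+\delta(u)v$ and
\begin{equation}\label{quot}
u\,\sigma(u)\,\delta(v/u)=u\,\delta(v)-\delta(u)\,v
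\end{equation}
\end{itemize}
By the product rule, operators as in \eqref{main} can be composed effectively.

\subsection{Expressing the residue by a linear equation}
Define the operator $P$ on $K$ by
$$Pz=\delta_y^{2d-2}\big(A\,\delta_x(z)-\delta_x(A)\,z\big)$$
By \eqref{quot}, we have
\begin{equation}\label{kerP}
Pz=0\iff A\,\sigma_x(A)\,\delta_x(z/A)\text{ lies in $F[y]$ and has degree}<2d-2
\end{equation}

\begin{lemma}\label{P}
Let $z\in\Oo$. Then $Pz=0$ if and only if $z=fA+k$ for some $f\in\C(y)$ and $k\in F[y]$ with $\deg k<d-1$.
\end{lemma}
\begin{proof}
By Corollary \ref{numerator}, we have $\Oo/A\Oo=F[y]/AF[y]$. So we can write $z=fA+k$ with $f\in\Oo$, $k\in F[y]$ and $\deg k<d-1$. Then
$$A\,\sigma_x(A)\,\delta_x(z/A)=A\,\sigma_x(A)\,\delta_x(f)+\big(A\,\delta_x(k)-\delta_x(A)\,k\big)$$
and the bracket is a polynomial of degree less than $2d-2$. By \eqref{kerP}, we have $Pz=0$ if and only if $\delta_x(f)=\kappa/(A\,\sigma_x(A))$ for some $\kappa\in F[y]$ with $\deg\kappa<2d-2$.

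The denominator has degree $2d-2$ and no fixed factor, while $\delta_x(f)\in\Oo$. This forces $\kappa=0$. Hence $Pz=0$ is equivalent to $\delta_x(f)=0$, that is, to $f\in\C(y)$.
\end{proof}

\subsection{Removing movable poles}
Lemma \ref{P} only concerns elements of $\Oo$. To handle arbitrary rational solutions, we compose with an operator which is invertible on polynomials but makes movable poles worse.

\begin{lemma}\label{Q}
For every $M\geq1$, the operator $Q=2-\delta_y^M$ is injective on $K$ and bijective on $\C[x,y]$.
\end{lemma}
\begin{proof}
It preserves degrees, and $\delta_y$ is locally nilpotent on $\C[x,y]$.
\end{proof}

In cases $(\Delta)$ and $(q)$, the next proof is Abramov's argument with the extreme poles in an orbit \cite{Ab89,Ab95}.

\begin{lemma}\label{poles}
There is $M\geq1$ such that $Q=2-\delta_y^M$ has the following property. If $w\in K$, $e\in F[y]$ and $P(B\,Qw+e)=0$, then $w\in\Oo$.
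\end{lemma}
\begin{proof}
Put $t=(B\,Qw+e)/A$. By \eqref{kerP}, we have
\begin{equation}\label{t}
A\,\sigma_x(A)\,\delta_x(t)\in F[y]\qquad\text{and}\qquad Qw=\frac{At-e}{B}
\end{equation}

\textit{Case $(\partial)$.} If $\pi$ is a movable prime, then $\partial_x\pi$ and $\partial_y\pi$ are non-zero and of smaller degree than $\pi$. So both derivations raise the order of a movable pole by exactly one. By \eqref{t}, the movable poles of $t$ have order less than $2d$, and those of $Qw$ have order less than $3d$. A movable pole of $w$ would give a pole of $Qw$ of order greater than $M$. We can thus take $M=3d$.

\textit{Cases $(\Delta)$ and $(q)$.} Let $\sigma$ be $\sigma_x$ or $\sigma_y$. It permutes the movable primes, after rescaling them to be monic, and all orbits are infinite. Indeed, a prime which is periodic under $\sigma_x$ has constant coefficients. A prime which is periodic under $\sigma_y$ has a finite set of roots stable under a non-trivial translation, or under multiplication by a positive power of $q$. This happens only for the fixed prime $y$ in case $(q)$.

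Index an orbit as $(\pi_i)_{i\in\Z}$, so that $\sigma$ sends $\pi_i$ to $\pi_{i+1}$.

\smallskip\noindent
\textbf{Claim:} Let $S=\sum_{\nu=0}^Ns_\nu\sigma^\nu$, where each $s_\nu$ lies in $\C(x)$ or $\C(y)$, and $s_0s_N\neq0$. Suppose that $z\in K$ has poles in this orbit, the first at $\pi_i$ and the last at $\pi_j$. Then $Sz$ has poles at $\pi_i$ and $\pi_{j+N}$.

\smallskip
To see this, note that the non-zero $s_\nu$ have no movable zeros or poles. The first and last poles of $\sigma^\nu z$ in the orbit are $\pi_{i+\nu}$ and $\pi_{j+\nu}$. So only $s_0z$ has a pole at $\pi_i$, and only $s_N\sigma^Nz$ has a pole at $\pi_{j+N}$. This proves the claim.

Apply the claim with $\sigma=\sigma_x$, $S=\delta_x$ and $z=t$. By \eqref{t}, every movable pole of $t$ lies between two prime factors of $A\,\sigma_x(A)$ in its $\sigma_x$-orbit. There are finitely many such primes. Adding the prime factors of $B$, we get a finite set $\Sigma$ which contains all movable poles of $Qw$. It depends only on $A$ and $B$, and not on $M$, $w$ or $e$.

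Choose $M$ larger than the distance between any two members of $\Sigma$ lying in the same $\sigma_y$-orbit. We have $\delta_y=u^{-1}(\sigma_y-1)$, with $u=1$ or $u=(q-1)y$. Hence $Q=\sum_{\nu=0}^Ms_\nu\sigma_y^\nu$, where $s_\nu\in\C(y)$, $s_M\neq0$ and $s_0=2-(-u)^{-M}\neq0$. If $w$ had a movable pole, the claim would give two poles of $Qw$ at distance at least $M$ in one $\sigma_y$-orbit. This contradicts the choice of $M$.
\end{proof}

\subsection{The inhomogeneous equation}
Fix $M$ as in Lemma \ref{poles}. We define
$$Lw=P(B\,Qw)\qquad\text{and}\qquad c_n=-P(x^ny^{d-1})\quad(n\geq1)$$
Then $L$ is a fixed operator of the form in \eqref{main}. The polynomial $c_n$ has integral coefficients and is computable from $n$.

\begin{prop}\label{inhom}
The operator $L$ is injective on $K$, and $c_n\neq0$ for all $n\geq1$. Moreover, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
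\item $n\in H$.
\item $Lw=c_n$ has a solution in $\C[x,y]$.
\item $Lw=c_n$ has a solution in $\C(x,y)$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $Lw=\lambda c_n$ with $w\in K$ and $\lambda\in\C$. This says that $P$ kills $B\,Qw+\lambda x^ny^{d-1}$. By Lemma \ref{poles} we have $w\in\Oo$, and hence $Qw\in\Oo$. Lemma \ref{P} now gives $f\in\C(y)$ and $k\in F[y]$ with $\deg k<d-1$ such that
\begin{equation}\label{key}
fR=Qw+\frac{\lambda x^ny^{d-1}-k}{B}
\end{equation}
Taking residues, we get $Tf=\lambda x^n$ from Proposition \ref{kernel} and \eqref{top}. By Lemma \ref{T}, it follows that $f=\lambda\Omega_n$. We use this three times.

If $\lambda=1$, then $\Omega_n$ is rational and so $n\in H$. This proves (iii)$\Rightarrow$(i).

If $\lambda=0$, then $f=0$ and $k/B=Qw\in\Oo$. Hence $k=0$, and $w=0$ by Lemma \ref{Q}. So $L$ is injective.

If $c_n=0$, we may take $w=0$ and $\lambda=1$. Then \eqref{key} shows that $\Omega_n\in\C(y)$ and that $\Omega_nA$ is a polynomial of degree $d-1$. By Corollary \ref{numerator}, the function $\Omega_n$ has no poles and has degree $0$. This is impossible, since $\Omega_n$ is not constant.

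For (i)$\Rightarrow$(ii), let $n\in H$, so that $\Omega_n\in\Z[y]$. Since $B$ is monic in $y$, we can write
$$\Omega_nA=Bh+\kappa\qquad\text{with } h,\kappa\in\Z[x,y]\text{ and }\deg\kappa<d$$
The coefficient of $y^{d-1}$ in $\kappa$ is $\res(\Omega_nR)=T\Omega_n=x^n$. Therefore
$$Bh+x^ny^{d-1}=\Omega_nA+k\qquad\text{with }\deg k<d-1$$
Lemma \ref{P} gives $P(Bh)=c_n$. By Lemma \ref{Q}, there is $w\in\C[x,y]$ with $Qw=h$, and then $Lw=c_n$.

The implication (ii)$\Rightarrow$(iii) is trivial.
\end{proof}

\subsection{Eliminating the right-hand side}
In one variable, one makes $Lw=c$ homogeneous by differentiating $Lw/c$. In two variables, we need a single operator whose only rational solutions are the constants.

\begin{lemma}\label{X}
The kernel of $X=x\delta_x+\delta_y$ on $K$ is $\C$.
\end{lemma}
\begin{proof}
Suppose that $Xz=0$ and $z\notin\C$. Expand $z=\sum_{i\leq s}z_iy^i$ at $y=\infty$, with $z_i\in F$ and $z_s\neq0$. The coefficient of $y^s$ in $Xz$ is $x\delta_x(z_s)$, so $z_s\in\C$. If $s=0$, replace $z$ by $z-z_0$. We may thus assume that $s\neq0$ and $z_s\in\C^\times$.

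We have $\delta_y(y^s)=[s]y^{s-1}+(\text{lower terms})$, where $[s]=s$ in cases $(\partial)$ and $(\Delta)$, and $[s]=(q^s-1)/(q-1)$ in case $(q)$. In particular $[s]\neq0$. The coefficient of $y^{s-1}$ in $Xz$ gives
$$\delta_x(z_{s-1})=-[s]\,z_s\,x^{-1}$$
However, for no $i\in\Z$ does $x^{-1}$ occur in the expansion of $\delta_x(x^i)$ at $x=\infty$. So it does not occur in that of $\delta_x(z_{s-1})$, a contradiction.
\end{proof}

For $n\geq1$, write $c=c_n$ and define
$$L_nw=c\,\sigma_x(c)\,\sigma_y(c)\cdot X(Lw/c)$$
By \eqref{quot}, we have
$$L_n=\Big(x\,\sigma_y(c)\big(c\,\delta_x-\delta_x(c)\big)+\sigma_x(c)\big(c\,\delta_y-\delta_y(c)\big)\Big)\circ L$$
Thus $L_n$ has the form in \eqref{main} and is computable from $n$. Its order is at most $2d+M$.

\begin{cor}\label{hom}
If $n\notin H$, then $L_n$ is injective on $\C(x,y)$. If $n\in H$, then its kernel is spanned by a non-zero polynomial $w$ with $Lw=c_n$.
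\end{cor}
\begin{proof}
By Lemma \ref{X}, we have $L_nw=0$ if and only if $Lw\in\C\,c_n$. Now apply Proposition \ref{inhom}.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
\begin{MainA}
In each of the three cases, the existence of a polynomial solution, or of a rational solution, is undecidable for the equations $Lw=c$ with $L$ fixed. The existence of a non-zero such solution is undecidable for homogeneous equations of bounded order.
\end{MainA}
\begin{proof}
By Proposition \ref{inhom} and Corollary \ref{hom}, an algorithm for any of these problems, applied to $Lw=c_n$ or to $L_nw=0$, would decide whether $n\in H$. This contradicts Lemma \ref{g}.
\end{proof}

\begin{rem}
\begin{enumerate}[label=(\roman*)]
\item It follows that the least degree of a non-zero polynomial solution has no computable bound in terms of the equation. Otherwise linear algebra would decide existence.
\item The theorem holds in every number of variables greater than two. Use the same equations, and specialize the additional variables in a solution.
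\item The order $2d+M$ depends on Conway's list and is large. Our proof says nothing about equations of small order, such as order one or two.
\end{enumerate}
\end{rem}

\subsection{An application to the Weyl algebra}
Let $D=\C[x,y]\langle\partial_x,\partial_y\rangle$. Tsai--Walther \cite{TW} gave an algorithm which tests \textit{holonomic} $D$-modules for isomorphism. There is no such algorithm for all finitely presented modules.

\begin{cor}\label{modules}
There is a finitely presented $D$-module $E_0$ such that no algorithm decides whether a $D$-module, given by a finite presentation with integer coefficients, is isomorphic to $E_0$.
\end{cor}
\begin{proof}
Take $L$ from case $(\partial)$. For $c\in\Z[x,y]$, let $E_c$ have generators $e_1,e_2$ and relations
$$\partial_xe_1=\partial_ye_1=0,\qquad Le_2=c\,e_1$$
If $n\in H$, choose $w\in\C[x,y]$ with $Lw=c_n$. Replacing $e_2$ by $e_2-we_1$ shows that $E_{c_n}\cong E_0$.

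Homomorphisms $E_c\to\C[x,y]$ correspond to pairs $(\lambda,w)\in\C\times\C[x,y]$ with $Lw=\lambda c$. For $c=0$ there is the non-zero pair $(1,0)$. For $c=c_n$ with $n\notin H$ there is no non-zero pair, by Proposition \ref{inhom}. Hence $E_{c_n}\cong E_0$ if and only if $n\in H$.
\end{proof}

\section{Undecidability of power series solutions}
From now on we are in case $(\partial)$.

\subsection{Duality}
The pairing
$$\Big\langle\sum v_{ab}\,x^ay^b,\ \sum w_{ab}\,x^ay^b\Big\rangle=\sum a!\,b!\,v_{ab}\,w_{ab}$$
identifies $\C[\![x,y]\!]$ with the full linear dual of $\C[x,y]$. Let $S\mapsto S^*$ be the anti-automorphism of $D$ which exchanges $x$ with $\partial_x$ and $y$ with $\partial_y$. It is computable and preserves integrality of coefficients. Checking on the four generators, we see that
$$\langle S^*v,w\rangle=\langle v,Sw\rangle$$

\begin{lemma}\label{dual}
Let $S\in D$ and $b\in\C[\![x,y]\!]$. Then $S^*v=b$ has a solution in $\C[\![x,y]\!]$ if and only if $\langle b,w\rangle=0$ for every $w\in\C[x,y]$ with $Sw=0$.
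\end{lemma}
\begin{proof}
The condition is clearly necessary. If it holds, then $Sw\mapsto\langle b,w\rangle$ is a well-defined linear form on $S(\C[x,y])$. Any extension of it to $\C[x,y]$ is a solution $v$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
\begin{MainB}
No algorithm decides whether a linear partial differential equation, with coefficients and right-hand side in $\Z[x,y]$, has a solution in $\C[\![x,y]\!]$.
\end{MainB}
\begin{proof}
Given $n\geq1$, compute a monomial $\mu$ which occurs in $c_n$. There is one, since $c_n\neq0$. Consider the equation
\begin{equation}\label{formal}
L_n^*\,v=L^*\mu
\end{equation}
It is computable from $n$ and has the required form. We apply Lemma \ref{dual} and Corollary \ref{hom}.

If $n\notin H$, then $L_n$ is injective on $\C[x,y]$, so \eqref{formal} is solvable. If $n\in H$, there is a polynomial $w$ with $L_nw=0$ and $Lw=c_n$. Then
$$\langle L^*\mu,w\rangle=\langle\mu,c_n\rangle\neq0$$
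so \eqref{formal} is not solvable. Thus \eqref{formal} has a power series solution exactly when $n\notin H$, and $H$ is not recursive.
\end{proof}

\providecommand{\F}{\mathbb{F}}
\end{document}
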